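\documentclass[11pt,english]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cinfty}{\mathscr{C}^\infty}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\End}{End}

\title{Homogeneity from Twist Star Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

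\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bieliavsky, Esposito, Waldmann
  and Weber that a compact connected symplectic manifold with a twist star
  product carries a transitive and effective action of a Lie group with a
  non-degenerate $r$-matrix. The Lie algebra and its $r$-matrix are read
  off from the Leibniz rule and the Jacobi identity on three copies of the
  manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

A star product in the sense of \cite{BFFLS} deforms the pointwise product
of functions on a manifold $M$ in the direction of a Poisson bracket. One
way to obtain such a product is to deform a symmetry of $M$. A Drinfel'd
twist $\F \in (\U(\lie g) \otimes \U(\lie g))[[\hbar]]$ turns the
multiplication $m$ of any algebra on which the Lie algebra $\lie g$ acts by
derivations into a new product
\begin{equation}
  \label{eq:UDF}
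  a \star b = m\bigl(\F^{-1} \acts (a \otimes b)\bigr).
\end{equation}
When the algebra is $\Cinfty(M)$, one speaks of a twist star product.

It is natural to ask which symplectic manifolds can be quantized in this
way. Bieliavsky, Esposito, Waldmann and Weber found a strong restriction
\cite[Thm.~1.1]{BEWW}, which we reprove in this note:

\begin{theorem}
  \label{thm:main}
  Let $(M,\omega)$ be a compact connected symplectic manifold with a star
  product induced by a twist of a real Lie algebra $\lie g$. Then a
  connected Lie group $H$ acts transitively and effectively on $M$, and its
  Lie algebra $\lie h$ has a non-degenerate $r$-matrix which induces the
  Poisson bracket of $\omega$.
\end{theorem}

The proof in \cite{BEWW}, see also \cite{WeberMSc,WeberPhD}, works inside
$\lie g$. It starts from Drinfel'd's theorem that the antisymmetrized first
order of $\F$ lies in $\Lambda^2 \lie g$ and solves the classical
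Yang--Baxter equation \cite{Drinfeld,GZ}. It passes to the subalgebra on
which this $r$-matrix is non-degenerate and shows that the corresponding
group acts transitively. To make the action effective, it then carries the
$r$-matrix to a quotient Lie algebra. Since non-degeneracy may be lost
there, it passes to a subalgebra a second time.

Our strategy is to use one fact about twists only, the one already needed
to speak of a twist star product: the first order commutator of
\eqref{eq:UDF} on a commutative algebra is a Poisson bracket. We apply it
to functions of three points of $M$. The bracket between different points
is given by a tensor $r$ of linear operators on $\Cinfty(M)$. The Leibniz
rule says that these operators are vector fields, and the Jacobi identity
says that $r$ solves the Yang--Baxter equation. The operators occurring in
a shortest expression for $r$ span $\lie h$. Thus $\lie h$ acts faithfully
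and $r$ is non-degenerate by construction. We need neither Drinfel'd's
theorem nor any structure theory of $\U(\lie g)$, we never expand the twist
equation in $\hbar$, and no $r$-matrix has to be moved from one Lie algebra
to another. The only theorem quoted in the proof is the Lie--Palais theorem
on integrating vector fields, which \cite{BEWW} uses as well.

Several ingredients are older. Reading the Yang--Baxter equation as a
Jacobi identity is Drinfel'd's idea \cite{Drinfeld}, applied by him to
invariant brackets on the group. Poisson brackets on products of manifolds
built from a given $r$-matrix are studied in \cite{LM}. The argument that
the legs of an $r$-matrix span a subalgebra is standard
\cite[Sect.~3.5]{ES}, and the final transitivity argument is that of
\cite{BEWW}. Our contribution is to obtain $\lie h$ and $r$ together from
the bracket on $M \times M \times M$.

At the end we apply the same fact to a different algebra. This recovers the
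counterexamples of \cite{BEWW} and is not needed for
Theorem~\ref{thm:main}.

\section{Preliminaries}

All vector spaces are real and their tensor products are algebraic. The Lie
algebra $\lie g$ may have any dimension. We write $\Delta$ and $\epsilon$
for the coproduct and counit of $\U(\lie g)$, and $\sigma$ for the flip of
two tensor factors. Our conventions are those of \cite{BEWW}.

\begin{definition}[Twist]
  A twist of $\lie g$ is a series
  $\F = 1 \otimes 1 + \hbar \F_1 + \cdots$ with coefficients in
  $\U(\lie g) \otimes \U(\lie g)$ such that
  $(\epsilon \otimes \id)\F = 1 = (\id \otimes \epsilon)\F$ and
  \begin{equation}
    \label{eq:twist}
    (\F \otimes 1)\,(\Delta \otimes \id)(\F)
    = (1 \otimes \F)\,(\id \otimes \Delta)(\F).
  \end{equation}
\end{definition}

\begin{definition}[$r$-Matrix]
  An $r$-matrix of a Lie algebra $\lie h$ is an antisymmetric tensor
  $r = \sum_i X_i \otimes Y_i \in \lie h \otimes \lie h$ with
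  $[r_{12},r_{13}] + [r_{12},r_{23}] + [r_{13},r_{23}] = 0$, that is,
  \begin{equation}
    \label{eq:CYBE}
    \sum_{i,j} \Bigl(
      [X_i,X_j] \otimes Y_i \otimes Y_j
      + X_i \otimes [Y_i,X_j] \otimes Y_j
      + X_i \otimes X_j \otimes [Y_i,Y_j]
    \Bigr) = 0.
  \end{equation}
  It is non-degenerate if the $X_i$ and the $Y_i$ can be chosen to be two
  bases of $\lie h$.
\end{definition}

Here $r_{kl}$ is $r$ placed in the factors $k$ and $l$ of a triple tensor
product. Up to a non-zero constant, the left side of \eqref{eq:CYBE} is the
Schouten bracket of $r$ with itself.

An action of $\lie g$ by derivations on an algebra extends to an action
$\acts$ of $\U(\lie g)$, and then $\hbar$-linearly to formal series. The
following lemma is well known. We include the proof since everything rests
on it.

\begin{lemma}
  \label{lem:bracket}
  Let $\F$ be a twist of $\lie g$ and put $\rho = \sigma(\F_1) - \F_1$. If
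  $\lie g$ acts by derivations on a commutative algebra $\B$, then
  \begin{equation}
    \label{eq:bracket}
    \{a,b\} = m\bigl(\rho \acts (a \otimes b)\bigr)
  \end{equation}
  is a Poisson bracket on $\B$, and
  $a \star b - b \star a = \hbar \{a,b\} + O(\hbar^2)$.
\end{lemma}

\begin{proof}
  As $\lie g$ acts by derivations,
  $u \acts (ab) = m(\Delta(u) \acts (a \otimes b))$ for all
  $u \in \U(\lie g)$. Hence $(a \star b) \star c$ and $a \star (b \star c)$
  are obtained by applying the inverses of the two sides of
  \eqref{eq:twist} to $a \otimes b \otimes c$ and multiplying the three
  factors. So $\star$ is associative. The formula for its commutator
  follows from $\F^{-1} = 1 \otimes 1 - \hbar \F_1 + \cdots$. The
  commutator of an associative product obeys the Leibniz rule and the
  Jacobi identity. Their terms of order $\hbar$ and $\hbar^2$,
  respectively, are the same identities for \eqref{eq:bracket}.
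\end{proof}

A star product on $(M,\omega)$ is \emph{induced by a twist} if it has the
form \eqref{eq:UDF} for an action of $\lie g$ on $M$ by vector fields. In
that case \eqref{eq:bracket} is the Poisson bracket of $\omega$.

To pass from vector fields to a group we use the following classical result,
see \cite{Palais} or \cite[Thm.~20.16]{Lee}:

\begin{theorem}[Lie--Palais]
  \label{thm:palais}
  Let $\lie h$ be a finite-dimensional Lie algebra of vector fields on a
  compact manifold $M$. Then the connected and simply connected Lie group
  with Lie algebra $\lie h$ acts smoothly on $M$, with $\exp(-tX)$ acting
  as the flow of $X$ for every $X \in \lie h$.
\end{theorem}

\section{From twists to transitive actions}

We can now prove the main theorem. Throughout, $\A = \Cinfty(M)$ and
$\End(\A)$ is the algebra of all $\mathbb{R}$-linear operators on $\A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
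  The action on $\A$ maps $\rho$ to an antisymmetric tensor
  \[
    r = \sum_{i=1}^n X_i \otimes Y_i \in \End(\A) \otimes \End(\A),
  \]
  which we write with $n$ minimal. Then the $X_i$ are linearly independent,
  and so are the $Y_i$. Since also $r = -\sum_i Y_i \otimes X_i$, the two
  families are bases of the same space $\lie h \subseteq \End(\A)$. Thus
  $r$ is a non-degenerate element of $\Lambda^2 \lie h$, and the Poisson
  bracket of $\omega$ is
  \begin{equation}
    \label{eq:onM}
    \{f,g\} = \sum_i (X_i f)(Y_i g).
  \end{equation}

  Now let $\lie g$ act diagonally on $\A \otimes \A \otimes \A$, and give
  this algebra the Poisson bracket of Lemma~\ref{lem:bracket}. For
  $f \in \A$ write $f_1 = f \otimes 1 \otimes 1$, and similarly $f_2$ and
  $f_3$. The maps $f \mapsto f_k$ commute with the action, so
  \begin{equation}
    \label{eq:threepoints}
    \{f_k, g_l\} = \sum_i (X_i f)_k \, (Y_i g)_l .
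  \end{equation}

  \emph{Step 1: $\lie h$ consists of vector fields.}
  By \eqref{eq:threepoints}, the Leibniz rule for $\{f_1 f'_1, g_2\}$ reads
  \[
    \sum_i \bigl( X_i(ff') - f\, X_i f' - f'\, X_i f \bigr) \otimes Y_i g
    = 0
    \qquad \text{for all } f, f', g \in \A.
  \]
  Evaluating the first factor at a point of $M$ gives a linear relation
  among the $Y_i$, whose coefficients must vanish. So each $X_i$ is a
  derivation of $\A$, that is, a vector field.

  \emph{Step 2: $\lie h$ is a Lie algebra and $r$ is an $r$-matrix.}
  With $t = f \otimes g \otimes h$, formula \eqref{eq:threepoints} and the
  Leibniz rule give
  \begin{align*}
    \{f_1, \{g_2, h_3\}\} &= (r_{12} + r_{13})\, r_{23}\, t, \\
    \{\{f_1, g_2\}, h_3\} &= (r_{13} + r_{23})\, r_{12}\, t, \\
    \{g_2, \{f_1, h_3\}\} &= (r_{23} - r_{12})\, r_{13}\, t.
  \end{align*}
  By the Jacobi identity, the first line is the sum of the other two. Hence
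  \[
    \bigl( [r_{12},r_{13}] + [r_{12},r_{23}] + [r_{13},r_{23}] \bigr)\, t
    = 0
  \]
  for all $f,g,h \in \A$, which means that \eqref{eq:CYBE} holds in
  $\End(\A)^{\otimes 3}$. Reduce its first tensor factor modulo $\lie h$.
  The second and third terms disappear, and the $Y_i \otimes Y_j$ are
  linearly independent, so $[X_i,X_j] \in \lie h$ for all $i,j$.

  \emph{Step 3: the group.}
  By Theorem~\ref{thm:palais}, $\lie h$ integrates to an action of a
  connected Lie group. The kernel of this action is discrete, since a
  non-zero vector field has a non-trivial flow. The quotient $H$ by the
  kernel therefore has Lie algebra $\lie h$ and acts effectively. By
  \eqref{eq:onM}, every Hamiltonian vector field has the form
  $\sum_i (Y_i g) X_i$. As $\omega$ is symplectic, the $X_i$ span every
  tangent space. So all orbits of $H$ are open, and since $M$ is connected
  there is only one.
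\end{proof}

\begin{remark}[The non-compact case]
  Theorem~3.3 of \cite{BEWW} is a variant in which $M$ is connected but
  need not be compact. There one assumes that the action $\phi$ of $\lie g$
  integrates to a Lie group $G$, and that the symplectic Poisson bracket is
  induced by a given $r$-matrix of $\lie g$. The conclusion is that the
  connected subgroup $G_r$ tangent to the span $\lie g_r$ of the legs of
  $r$ acts transitively. This is contained in the proof above. Take a
  shortest expression $r = \sum_i X_i \otimes Y_i$ in
  $\lie g \otimes \lie g$. Now \eqref{eq:CYBE} holds by assumption, so
  $\lie g_r$ is a subalgebra by the end of Step~2. The fields $\phi(X_i)$
  span every tangent space as in Step~3, so $G_r$ has a single orbit.
\end{remark}

\subsection{Counterexamples: Surfaces of higher genus}

In \cite{BEWW} the examples are deduced from Theorem~\ref{thm:main}, using
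Mostow's theorem on Euler characteristics of homogeneous spaces and
Onishchik's classification of transitive actions on $\mathbb{S}^2$. A second
application of Lemma~\ref{lem:bracket} treats both cases at once. The
connection below is due to Boucetta \cite[Thm.~1.2]{Boucetta}, who
constructs it in contravariant form from an $r$-matrix and computes its
curvature directly. The idea of deriving flatness from a Jacobi identity
appears in the work of Hawkins \cite{Hawkins}.

\begin{proposition}
  \label{prop:flat}
  If a symplectic manifold $M$ has a star product induced by a twist, then
  $TM$ admits a flat connection.
\end{proposition}

\begin{proof}
  Make $\B = \A \oplus \Gamma^\infty(TM)$ a commutative algebra by
  declaring the product of two vector fields to be zero. The Lie algebra
  $\lie g$ acts on $\B$ by Lie derivatives, preserving both summands. So
  Lemma~\ref{lem:bracket} extends the Poisson bracket of $\A$ to $\B$, and
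  $\{f,V\}$ is a vector field whenever $f \in \A$ and
  $V \in \Gamma^\infty(TM)$.

  Let $Z_f = \{f, \,\cdot\,\}$ be the Hamiltonian vector field of $f$. The
  map $f \mapsto \{f,V\}$ is a derivation, so $\{f,V\}(p)$ is a linear
  function of $\mathrm{d}f(p)$, and hence of $Z_f(p)$. Together with
  $\{f, gV\} = Z_f(g) V + g \{f,V\}$, this shows that
  $\nabla_{Z_f} V = \{f,V\}$ defines a connection on $TM$. The Jacobi
  identity gives $[Z_f,Z_g] = Z_{\{f,g\}}$ and
  $[\nabla_{Z_f}, \nabla_{Z_g}] = \nabla_{Z_{\{f,g\}}}$. Thus the curvature
  vanishes on Hamiltonian vector fields, which span every tangent space.
\end{proof}

Flat plane bundles over surfaces are restricted by an inequality from
\cite{Milnor}:

\begin{theorem}[Milnor]
  If an oriented real vector bundle of rank two over a closed oriented
  surface of genus $\gamma \geq 1$ admits a flat connection, then its Euler
  number $e$ satisfies $|e| \leq \gamma - 1$.
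\end{theorem}

\begin{example}[Higher genus]
  For the tangent bundle one has $|e| = 2\gamma - 2$. Hence a closed
  symplectic surface of genus $\gamma \geq 2$ has no star product induced
  by a twist.
\end{example}

\subsection{Counterexamples: The sphere and projective spaces}

A flat bundle over a simply connected manifold is trivial. So
Proposition~\ref{prop:flat} and the Poincar\'e--Hopf theorem give:

\begin{corollary}
  Let $M$ be a compact simply connected symplectic manifold of positive
  dimension with $\chi(M) \neq 0$. Then no star product on $M$ is induced
  by a twist.
\end{corollary}

This covers the sphere $\mathbb{S}^2$, treated in \cite{BEWW}, and every
$\mathbb{CP}^n$ with $n \geq 1$. For twists based on
$\lie{gl}_{n+1}(\mathbb{C})$, the projective spaces were excluded by
D'Andrea and Weber \cite{DW} using Morita equivalence.

\end{document}
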